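\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amscd,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mthm}{Theorem I}
\newtheorem*{mthm2}{Theorem II}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{thm}

\def\depth{\operatorname{depth}}
\def\CIdim{\operatorname{CIdim}}
\def\Gdim{\operatorname{Gdim}}
\def\pd{\operatorname{pd}}
\def\res{\operatorname{res}}
\def\add{\operatorname{add}}
\def\mod{\operatorname{mod}}
\def\CM{\operatorname{CM}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Hom{\operatorname{Hom}}
\def\Ker{\operatorname{Ker}}
\def\H{\mathrm{H}}
\def\G{\mathcal{G}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\Z{\mathcal{Z}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
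\def\yy{\boldsymbol{y}}
\def\zz{\boldsymbol{z}}
\def\ff{\boldsymbol{f}}
\def\syz{\Omega}

\begin{document}
\title[Tensor powers and the radius]{Tensor powers, Koszul homology and the radius of a resolving subcategory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13C60; Secondary 13C14, 13D05}
\keywords{resolving subcategory, radius, Koszul homology, complete intersection, Cohen-Macaulay module}

\begin{abstract}
Dao and Takahashi proved that over a local complete intersection a resolving subcategory of finite radius consists of maximal Cohen-Macaulay modules.
We give a short elementary proof of this theorem, in its general form for Noetherian rings.
The proof computes one Koszul homology module on the cokernel of a tensor power of a matrix.
We also give a direct proof of their second theorem, on the finiteness of the radius of the category of maximal Cohen-Macaulay modules.
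\end{abstract}
\maketitle

\section*{Introduction}

Let $R$ be a commutative Noetherian local ring.
The radius of a subcategory of $\mod R$ counts the extensions needed to reach all of it from one module, when syzygies, sums and summands cost nothing.
Dao and Takahashi \cite{DT} defined this invariant and proved the following.

\begin{mthm}
Over a local complete intersection, every resolving subcategory of finite radius consists of maximal Cohen-Macaulay modules.
\end{mthm}

This is a special case of \cite[Theorem 3.3]{DT}, which lists four conditions that force infinite radius over an arbitrary Noetherian ring.
Our main purpose is a simpler proof of that theorem, with all four conditions; it is restated below as Theorem \ref{main}.

The original proof produces a module of positive finite projective dimension by Bergh's reduction of complexity \cite{Be}, which rests on the theory of cohomology operators in \cite{AGP}.
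It then shrinks the nonfree locus of the module to a point and, by two inductions on length, obtains the transposes of all modules of finite length.
Finally it compares annihilators of Ext over a Gorenstein ring mapping onto $\widehat R$.
The later treatments known to us build on this argument: Sadeghi and Takahashi \cite{ST} quote its central step \cite[Proposition 4.9]{DT}, and Mifune \cite{M} adapts that step to semidualizing modules.
Dao and Takahashi conjectured Theorem I for all Cohen-Macaulay rings; counterexamples are given in the recent preprint \cite{X}.

We keep the plan of passing through projective dimension one, and carry it out with three observations.
\begin{enumerate}[(a)]
\item
If $\X$ has finite radius, then there are a system of parameters $\zz$ and an element $a\notin(\zz)$ that kills the Koszul homology $\H_1(\zz;X)$ for all $X\in\X$.
\item
If $\alpha$ is an injective matrix over the maximal ideal whose cokernel lies in a resolving subcategory, then so is each tensor power $\alpha^{\otimes j}$.
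For large $j$ this power is zero modulo $\zz$, which is incompatible with (a).
\item
Over $Q/(\ff)$, such a matrix is obtained by reducing modulo $\ff$ the last differential in the minimal $Q$-free resolution of a module of small depth.
\end{enumerate}
A formal lemma on flat base change lets us apply (c) after completion or along a quasi-deformation.
Complexity, nonfree loci, transposes and Gorenstein presentations are not needed.

Several ingredients have precedents.
Following annihilators through a ball is the idea of \cite[Lemmas 4.2 and 4.7]{DT} and \cite[Lemma 3.1]{ST}, where local cohomology and Ext are used.
The complex in (c) is the basic example of a quasi-projective resolution of Gheibi, Jorgensen and Takahashi \cite{GJT}; see also Dwyer, Greenlees and Iyengar \cite{DGI}.
The base change lemma belongs to the theory of direct limit closures of Lenzing \cite{L} and Angeleri H\"ugel and Trlifaj \cite{AT}.
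For the two conditions involving G-dimension, the passage to projective dimension one condenses that of \cite[Theorem 4.10]{DT}, which goes back to \cite{ABu}.
We have not seen (b), or this combination, used for the radius before.

We also reprove the other main theorem of \cite{DT}, where the coefficient field is assumed to be perfect.

\begin{mthm2}
Over a complete Cohen-Macaulay local ring containing a field, the maximal Cohen-Macaulay modules form a subcategory of finite radius.
\end{mthm2}

That perfectness is unnecessary is known from the work of Iyengar and Takahashi \cite{IT}; see also \cite{DLT}.
Here our simplification is more modest.
We use a separable Noether normalization, as \cite{IT} does, but build modules from it directly.
This bypasses annihilators of Ext, and in particular Wang's theorem \cite{W}, on which the proof in \cite{DT} depends.

Section \ref{prelim} fixes terminology and Section \ref{state} states the general form of Theorem I.
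Sections \ref{proof1} and \ref{proof2}, which are independent of each other, contain the proofs.
Section \ref{disc} comments on their scope.
No result of \cite{DT} is used.

\section{Preliminaries}\label{prelim}

\begin{conv}
Rings are commutative and Noetherian, and $\mod R$ is the category of finitely generated $R$-modules.
Subcategories are full and closed under isomorphism, and $\add\Y$ consists of the summands of finite direct sums of modules in $\Y$.
Syzygies $\syz^iM$ are taken in a resolution by finitely generated projective modules, chosen minimal when $R$ is local; $\syz^0M=M$.
We write $\H_i(\zz;M)$ for the Koszul homology of a sequence $\zz$ on a module $M$.
\end{conv}

\begin{dfn}
Let $\X,\Y,\Z$ be subcategories of $\mod R$.
\begin{enumerate}[(1)]
\item
$\X$ is {\em resolving} if it contains $R$ and is closed under direct summands, extensions and kernels of epimorphisms.
The smallest resolving subcategory containing $M$ is written $\res M$.
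\item
Put $[\Y]=\add\{R,\,\syz^iY\mid Y\in\Y,\ i\ge0\}$; by Schanuel's lemma the choice of resolutions is irrelevant.
Let $\Y\circ\Z$ consist of the middle terms of the exact sequences $0\to Y\to E\to Z\to0$ with $Y\in\Y$ and $Z\in\Z$.
\item
The {\em balls} centered at $C\in\mod R$ are $[C]_1=[C]$ and $[C]_r=[[C]_{r-1}\circ[C]]$ for $r\ge2$.
The {\em radius} of $\X$ is the infimum of the $r\ge0$ such that $\X\subseteq[C]_{r+1}$ for some $C$.
\end{enumerate}
\end{dfn}

For the rest of this section $R$ is local.
Put $(-)^*=\Hom_R(-,R)$.

\begin{dfn}
A module $W\in\mod R$ is {\em totally reflexive} if it is reflexive and $\Ext_R^i(W\oplus W^*,R)=0$ for all $i>0$.
These modules form a resolving subcategory $\G(R)$.
The {\em G-dimension} $\Gdim M$ of $M\neq0$ is the infimum of the $g$ with $\syz^gM\in\G(R)$.
For $W\in\G(R)$, the dual of the minimal free resolution of $W^*$ is an exact sequence $0\to W\to P^0\to P^1\to\cdots$.
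For $i>0$ the image of $P^{i-1}\to P^i$ is the {\em cosyzygy} $\syz^{-i}W$, and it is totally reflexive.
(See \cite{AB,Ch} for these facts.)
A subcategory of $\G(R)$ is {\em thick} if it is closed under summands and contains the third term of a short exact sequence in $\G(R)$ whenever it contains two.
\end{dfn}

\begin{dfn}
A {\em quasi-deformation} is a pair of local homomorphisms $R\to S\leftarrow Q$, where the first is flat and the second is surjective with kernel generated by a $Q$-regular sequence $\ff=f_1,\dots,f_c$.
The {\em CI-dimension} $\CIdim M$ is the infimum of $\pd_Q(M\otimes_RS)-c$ over all quasi-deformations \cite{AGP}.
\end{dfn}

\section{Resolving subcategories of infinite radius}\label{state}

For a prime ideal $\p$, let $\X_\p$ consist of the $R_\p$-modules $X_\p$ with $X\in\X$.
Here is the general theorem, \cite[Theorem 3.3]{DT}.

\begin{thm}\label{main}
Let $\X$ be a resolving subcategory of $\mod R$, let $\p$ be a prime ideal of positive height, and let $0\ne M\in\add\X_\p$.
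The radius of $\X$ is infinite in each of the following cases, where all operations and dimensions are taken over $R_\p$.
\begin{enumerate}[\rm(1)]
\item
$\p M=0$.
\item
$g=\Gdim M$ is positive and finite, and $\syz^{-2}\syz^gM\in\add\X_\p$.
\item
$\Gdim M$ is positive and finite, and $\res(\syz^jM)$ is a thick subcategory of $\G(R_\p)$ for some $j\ge0$.
\item
$\CIdim M$ is positive and finite.
\end{enumerate}
\end{thm}

Theorem I follows from case (4) with $\p$ the maximal ideal.
Indeed, over a local complete intersection every nonzero module $M$ satisfies $\CIdim M=\dim R-\depth M$ by \cite[(1.3) and (1.4)]{AGP}.
Remark \ref{ci} shows how to avoid even this citation.

\section{Proof of Theorem I}\label{proof1}

This section proves Theorem \ref{main}.
We begin with the base change lemma.
Given a resolving subcategory $\X$ of $\mod R$ and a flat $R$-algebra $S$, let $\X^S$ consist of the $L\in\mod S$ with the following property:
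$$
\text{every $R$-linear map $N\to L$ with $N\in\mod R$ factors through a module in $\X$.}
$$

\begin{lem}\label{flat}
$\X^S$ is a resolving subcategory of $\mod S$ containing $X\otimes_RS$ for all $X\in\X$.
\end{lem}

\begin{proof}
By flatness $\Hom_R(N,X\otimes_RS)=\Hom_R(N,X)\otimes_RS$.
So a map $N\to X\otimes_RS$ is a finite sum $\sum_{i=1}^rf_i\otimes s_i$, and it factors through $X^{\oplus r}$.
Thus $X\otimes_RS\in\X^S$, and in particular $S\in\X^S$.
Closure under summands is clear.

Let $0\to U\to V\xrightarrow{\pi}W\to0$ be exact in $\mod S$ with $W\in\X^S$.
Given $f:N\to V$ with $N\in\mod R$, factor $\pi f$ as $N\xrightarrow{h}X\to W$ with $X\in\X$.
Take a surjection $F\to X$ from a finitely generated free $R$-module, and lift $F\to X\to W$ to $V$.
This gives a commutative diagram with exact rows
$$
\begin{CD}
0 @>>> K @>>> N\oplus F @>>> X @>>> 0\\
@. @VVV @VVV @VVV \\
0 @>>> U @>>> V @>{\pi}>> W @>>> 0.
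\end{CD}
$$

Suppose $U\in\X^S$.
Then $K\to U$ factors through some $X'\in\X$.
The pushout of the top row along $K\to X'$ has its middle term in $\X$, and $f$ factors through that term.
Hence $V\in\X^S$.

Suppose $V\in\X^S$, and let $u:N_0\to U$ be given with $N_0\in\mod R$.
Factor $N_0\to U\to V$ as $N_0\xrightarrow{v}N\xrightarrow{f}V$ with $N\in\X$.
As $\pi f$ is defined on $N/v(N_0)$, we may choose $h$ above with $hv=0$.
Then $u$ factors through $K$, which lies in $\X$ because $N\oplus F$ and $X$ do.
Hence $U\in\X^S$.
\end{proof}

\begin{rem}\label{loc}
One has $\X^{R_\p}=\add\X_\p$.
The lemma gives one inclusion.
For the other, write $L\in\X^{R_\p}$ as $N_\p$ for a finitely generated $R$-submodule $N$ of $L$.
Factoring $N\subseteq L$ through some $X\in\X$ and localizing shows that $L$ is a summand of $X_\p$.

So $\add\X_\p$ is resolving.
Localization is exact and preserves syzygies up to free summands, so $\X\subseteq[C]_r$ implies $\add\X_\p\subseteq[C_\p]_r$.
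It therefore suffices to prove Theorem \ref{main} for the ring $R_\p$ and the subcategory $\add\X_\p$.
\end{rem}

From now on in this section, $(R,\m,k)$ is local of dimension $d>0$, $\X$ is resolving, $\p=\m$ and $0\ne M\in\X$.

\subsection{Proof of Theorem \ref{main}(1)}

The next lemma is the only place where finiteness of the radius is used.

\begin{lem}\label{kos}
If $\X$ has finite radius, then there are a system of parameters $\zz$ of $R$ and an element $a\in R\setminus(\zz)$ such that $a\H_1(\zz;X)=0$ for all $X\in\X$.
\end{lem}

\begin{proof}
Let $\X\subseteq[C]_r$ and put $N=R\oplus C$.
By prime avoidance choose $\yy=y_1,\dots,y_{d-1}$ in $\m$ so that $y_j$ lies in no associated prime of $N/(y_1,\dots,y_{j-1})N$ other than $\m$.
Each $y_j$ lowers the dimension by one, so there is an $x\in\m$ such that $\yy,x$ is a system of parameters of $R$.
At every nonmaximal prime containing $\yy$, the sequence $\yy$ is regular on $N$.
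Hence $\H_i(\yy;N)$ has finite length for $i>0$.
Choose $b$ so that $x^b$ kills these modules and the $x$-power torsion submodule of $N/\yy N$.
The exact sequences
$$
\H_i(\yy;N)\to\H_i(\yy,x^t;N)\to\H_{i-1}(\yy;N)\xrightarrow{\pm x^t}\H_{i-1}(\yy;N)
$$
show that $x^{2b}\H_i(\yy,x^t;N)=0$ for all $i,t>0$.

Call a subcategory $\Y$ {\em controlled} if a single power of $x$ kills $\H_i(\yy,x^t;Y)$ for all $Y\in\Y$ and all $i,t>0$.
We have just seen that $\{R,C\}$ is controlled.
If $\Y$ and $\Z$ are controlled, so is $\Y\circ\Z$, by the long exact sequence of Koszul homology.
If $\Y$ is controlled, so is $[\Y]$.
Indeed, let $x^e$ serve for both $\Y$ and $R$, and let $Y\in\Y$.
There are exact sequences
$$
\H_{i+1}(\yy,x^t;\syz^{j-1}Y)\to\H_i(\yy,x^t;\syz^jY)\to\H_i(\yy,x^t;F)
$$
with $F$ free, and $\H_{d+1}=0$.
Induction on $j$ shows that $x^{e(d+1-i)}$ kills $\H_i(\yy,x^t;\syz^jY)$ for $1\le i\le d$, so $x^{ed}$ serves for $[\Y]$.

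It follows that $[C]_r$ is controlled, say by $a=x^e$.
Let $\zz$ be the sequence $\yy,x^{e+1}$.
If $a\in(\zz)$, then $x^e(1-sx)\in(\yy)$ for some $s\in R$.
Then $x^e\in(\yy)$, which is impossible because $\dim R/(\yy)=1$.
\end{proof}

In case (1) the module $M$ is a nonzero $k$-vector space, so $\X$ contains $k$ and hence every module of finite length.
For every system of parameters $\zz$, the module $X=R/(\zz)\in\X$ has $\H_1(\zz;X)=X^{\oplus d}$, whose annihilator is $(\zz)$.
By Lemma \ref{kos} the radius of $\X$ is infinite.
\qed

\subsection{Proof of Theorem \ref{main}(2)(3)}

The remaining cases all reduce to the following proposition.
For cases (2) and (3) we only need $S=R$.

\begin{prop}\label{key}
Let $R\to(S,\n)$ be a flat local homomorphism with $S/\m S$ Artinian.
If $\X^S$ contains a module $L$ with $\pd_SL=1$, then $\X$ has infinite radius.
\end{prop}

\begin{proof}
Take a minimal $S$-free resolution $0\to F\xrightarrow{\alpha}G\to L\to0$, so that $F\ne0$ and $\alpha$ has entries in $\n$.
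The tensor power $\alpha^{\otimes j}:F^{\otimes j}\to G^{\otimes j}$ over $S$ has entries in $\n^j$, and is the composite of the maps
$$
G^{\otimes(i-1)}\otimes\alpha\otimes F^{\otimes(j-i)}\qquad(i=1,\dots,j).
$$
Each of them is injective, with cokernel a direct sum of copies of $L$.
So $\alpha^{\otimes j}$ is injective, and its cokernel $L_j$ is an iterated extension of copies of $L$.
By Lemma \ref{flat}, $L_j\in\X^S$.

Suppose that $\X$ has finite radius, and take $\zz$ and $a$ from Lemma \ref{kos}.
A Koszul cycle on $L_j$ has its coefficients in a finitely generated $R$-submodule, whose inclusion factors through $\X$.
Hence $a\H_1(\zz;L_j)=0$.
Choose $j$ with $\n^j\subseteq\zz S$.
In the exact sequence
$$
\H_1(\zz;L_j)\to F^{\otimes j}/\zz F^{\otimes j}\xrightarrow{\alpha^{\otimes j}}G^{\otimes j}/\zz G^{\otimes j}
$$
the second map is zero.
So $a$ kills a nonzero free $S/\zz S$-module.
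By faithful flatness $a\in\zz S\cap R=(\zz)$, a contradiction.
\end{proof}

Put $g=\Gdim M$, $N=\syz^{g-1}M$ and $W=\syz^gM$.
Then $N\in\X$, and $W$ is totally reflexive while $N$ is not.
There are exact sequences
$$
0\to W\to F\to N\to0,\qquad 0\to W\to P^0\xrightarrow{\partial}P^1\to\syz^{-2}W\to0
$$
with $F,P^0,P^1$ free.

In case (2) we have $\syz^{-2}W\in\X$.
As $\Ext_R^1(\syz^{-1}W,F)=0$, the inclusion $W\to F$ extends to a map $\varphi:P^0\to F$.
The map $(\varphi,\partial):P^0\to F\oplus P^1$ is injective, and projection onto $P^1$ places its cokernel $L$ in an exact sequence
$$
0\to N\to L\to\syz^{-2}W\to0.
$$
Thus $L\in\X$ and $\pd L\le1$.
If $L$ were free, then $N$ would be totally reflexive.
So $\pd L=1$, and Proposition \ref{key} applies.

In case (3) the module $\syz^jM$ is totally reflexive, so $j\ge g$.
Consecutive terms of the list $\syz^jM,\dots,\syz^gM=W,\syz^{-1}W,\syz^{-2}W$ are the ends of a short exact sequence in $\G(R)$ with free middle term.
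By thickness they all lie in $\res(\syz^jM)\subseteq\X$, and we are in case (2).
\qed

\subsection{Proof of Theorem \ref{main}(4)}\label{four}

Choose a quasi-deformation $R\to S\leftarrow Q$, with $S=Q/(f_1,\dots,f_c)$, such that $M'=M\otimes_RS$ has finite projective dimension $\ell$ over $Q$.
Localizing $S$ at a minimal prime of $\m S$, and $Q$ at its preimage, gives another such quasi-deformation.
So we may assume that $S/\m S$ is Artinian.
By the definition of CI-dimension, $\ell-c\ge\CIdim M>0$.

Let $P$ be the minimal $Q$-free resolution of $M'$ tensored with $S$.
The Koszul complex on $\ff$ resolves $S$ over $Q$, and $\ff M'=0$, so
$$
\H_i(P)=\Tor_i^Q(M',S)\cong\H_i(\ff;M')=(M')^{\oplus\binom ci}.
$$
By Lemma \ref{flat} these modules lie in the resolving subcategory $\X^S$.
The cycles $Z_i$ and boundaries $B_i$ of $P$ then lie in $\X^S$ too, by induction on $i$, since
$$
Z_0=P_0,\qquad B_i=\Ker(Z_i\twoheadrightarrow\H_i(P)),\qquad Z_{i+1}=\Ker(P_{i+1}\twoheadrightarrow B_i).
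$$
The cokernel $L$ of $P_\ell\to P_{\ell-1}$ fits into an exact sequence $0\to\H_{\ell-1}(P)\to L\to B_{\ell-2}\to0$, where $B_{-1}=0$.
Hence $L\in\X^S$.
As $\ell>c$, we have $\H_\ell(P)=0$, so $P_\ell\to P_{\ell-1}$ is injective.
Its entries lie in the maximal ideal of $S$ and $P_\ell\ne0$, so $\pd_SL=1$.
Proposition \ref{key} completes the proof.
\qed

\begin{rem}\label{ci}
For Theorem I alone, take $S=\widehat R=Q/(f_1,\dots,f_c)$ with $Q$ regular.
If $M\in\X$ has $\depth M<\dim R$, the Auslander-Buchsbaum formula gives $\ell=c+\dim R-\depth M>c$, and the second paragraph above applies directly.
\end{rem}

\section{Proof of Theorem II}\label{proof2}

In this section $R$ is local, and all syzygies are taken over $R$.

\begin{dfn}
A family of modules in $\mod R$ has {\em finite size} if there are $G\in\mod R$ and $r>0$ such that each member is a summand of a module having a filtration of length $r$ with factors in $\add G$.
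A family $(M_\lambda)$ is {\em small} if $(\syz^sM_\lambda)$ has finite size for some $s\ge0$.
\end{dfn}

A family of finite size lies in $[G]_r$, so it has finite radius.
Finite size clearly passes to summands.
It passes to syzygies by the horseshoe lemma, with $\syz G\oplus R$ in place of $G$.
It also passes to extensions: if $0\to U\to V\to W\to0$ is exact and $U\oplus U'$, $W\oplus W'$ are filtered, then $V\oplus U'\oplus W'$ carries the concatenated filtration.

\begin{lem}\label{two}
Let $0\to U_\lambda\to V_\lambda\to W_\lambda\to0$ be a family of exact sequences in $\mod R$.
If two of the families $(U_\lambda)$, $(V_\lambda)$, $(W_\lambda)$ are small, then so is the third.
\end{lem}

\begin{proof}
We omit $\lambda$, and write $F,F',F''$ for free modules.
The horseshoe lemma gives exact sequences $0\to\syz^sU\to\syz^sV\oplus F''\to\syz^sW\to0$, which settle the case of the middle term.
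Pulling back along free covers gives exact sequences
\begin{equation}\label{rot}
0\to\syz W\to U\oplus F\to V\to0,\qquad 0\to\syz V\to\syz W\oplus F'\to U\oplus F\to0,
\end{equation}
which reduce the other two cases to that one.
\end{proof}

We use the following form of the structure theorem: {\em a complete local domain containing a field is module-finite over a power series ring $A$ over a field, in such a way that the extension of fraction fields is separable.}
This is Cohen's theorem in characteristic zero, and the Cohen-Gabber theorem \cite[Th\'eor\`eme 7.1]{GO} in positive characteristic.

\begin{thm}\label{small}
If $R$ is complete and contains a field, then $\mod R$ is small.
\end{thm}

\begin{proof}
Otherwise, take an ideal $I$ maximal among those for which $\mod R/I$, viewed inside $\mod R$, is not small.
Then $I$ is prime.
Indeed, $I\ne R$; and if $ab\in I$ with $a,b\notin I$, then each $M\in\mod R/I$ is an extension of $M/aM\in\mod R/(I,a)$ by $aM\in\mod R/(I,b)$, contrary to Lemma \ref{two}.

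Put $S=R/I$, and choose $A\subseteq S$ as above, with fraction fields $K\subseteq K'$.
Clearing denominators in the separability idempotent of $K'\otimes_KK'=K\otimes_A(S\otimes_AS)$, we find $u=\sum u_i\otimes v_i\in S\otimes_AS$ and $0\ne x\in A$ with
$$
\textstyle\sum u_iv_i=x,\qquad(s\otimes1)u=(1\otimes s)u\quad\text{for all }s\in S.
$$
After multiplying $u$ and $x$ by a nonzero element of $A$, we may assume that $xS$ lies in a free $A$-submodule of $S$.
Then $x\Tor_1^A(S,-)=0$.
By the maximality of $I$, the category $\mod S/xS$ is small.

The modules $S\otimes_AN$ with $N\in\mod A$ and $\pd_AN\le j$ form a small family.
This is clear for $j=0$.
It follows for all $j$ by induction, using Lemma \ref{two} and the exact sequence
$$
0\to\Tor_1^A(S,N)\to S\otimes_AN'\to S^{\oplus b}\to S\otimes_AN\to0
$$
induced by an exact sequence $0\to N'\to A^{\oplus b}\to N\to0$.
Since $A$ is regular, all the modules $S\otimes_AN$ with $N\in\mod A$ form a small family.

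For $M\in\mod S$, let $\mu:S\otimes_AM\to M$ be multiplication, and define $\sigma:M\to S\otimes_AM$ by $\sigma(m)=\sum u_i\otimes v_im$.
By the choice of $u$, the map $\sigma$ is $S$-linear and $\mu\sigma=x$.
So $(m,w)\mapsto\sigma(m)+w$ gives an exact sequence
$$
0\to(0:_Mx)\to M\oplus\Ker\mu\to S\otimes_AM\to M/xM\to0.
$$
Its outer terms lie in $\mod S/xS$.
By Lemma \ref{two} the category $\mod S$ is small, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem II]
Let $\CM(R)$ be the category of maximal Cohen-Macaulay modules and $\omega$ the canonical module.
For $M\in\CM(R)$, the $\omega$-dual of a free cover of $\Hom_R(M,\omega)$ is an exact sequence $0\to M\to\omega^{\oplus b}\to M'\to0$ with $M'\in\CM(R)$; see \cite[Theorem 3.3.10]{BH}.
The first sequence in \eqref{rot} and the horseshoe lemma give, for each $s\ge0$, an exact sequence
$$
0\to\syz^{s+1}M'\to\syz^sM\oplus F\to(\syz^s\omega)^{\oplus b}\to0
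$$
with $F$ free.
So if $\syz^{s+1}\CM(R)$ has finite size, then so does $\syz^s\CM(R)$.
By Theorem \ref{small} and descending induction on $s$, the category $\CM(R)$ has finite size, and hence finite radius.
\end{proof}

\section{Some remarks on the proofs}\label{disc}

\begin{rem}
The second paragraph of Subsection \ref{four} uses very little about $P$.
Let $R$ be local, and let $0\to P_\ell\to\cdots\to P_0\to0$ be a complex of finitely generated free $R$-modules with $P_\ell\ne0$, whose differential $P_\ell\to P_{\ell-1}$ is injective with entries in $\m$.
The same argument shows that a resolving subcategory containing all the homology modules of this complex has infinite radius.
\end{rem}

\begin{rem}
Theorem II is supplemented in \cite[Theorems 5.7 and 5.11]{DT} by two refinements.
One identifies $\dim R$ as a value of $s$ that works in Theorem \ref{small} when the coefficient field is perfect.
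The other concerns a further invariant, the rank, and includes excellent isolated singularities.
We have not reproved these refinements.
\end{rem}

\begin{thebibliography}{99}
\bibitem{AT}
L. Angeleri H\"ugel; J. Trlifaj, \emph{Direct limits of modules of finite projective dimension}, Rings, modules, algebras, and abelian groups, Lecture Notes in Pure and Appl. Math. 236, Dekker, New York, 2004, 27--44.
\bibitem{AB}
M. Auslander; M. Bridger, \emph{Stable module theory}, Mem. Amer. Math. Soc. 94 (1969).
\bibitem{ABu}
M. Auslander; R.-O. Buchweitz, \emph{The homological theory of maximal Cohen-Macaulay approximations}, M\'em. Soc. Math. France (N.S.) 38 (1989), 5--37.
\bibitem{AGP}
L. L. Avramov; V. N. Gasharov; I. V. Peeva, \emph{Complete intersection dimension}, Inst. Hautes \'Etudes Sci. Publ. Math. 86 (1997), 67--114.
\bibitem{Be}
P. A. Bergh, \emph{Modules with reducible complexity}, J. Algebra 310 (2007), 132--147.
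\bibitem{BH}
W. Bruns; J. Herzog, \emph{Cohen-Macaulay rings}, revised edition, Cambridge University Press, Cambridge, 1998.
\bibitem{Ch}
L. W. Christensen, \emph{Gorenstein dimensions}, Lecture Notes in Math. 1747, Springer, Berlin, 2000.
\bibitem{DT}
H. Dao; R. Takahashi, \emph{The radius of a subcategory of modules}, Algebra Number Theory 8 (2014), no. 1, 141--172; \texttt{arXiv:1111.2902}.
\bibitem{DLT}
S. Dey; P. Lank; R. Takahashi, \emph{Strong generation for module categories}, \texttt{arXiv:2307.13675}.
\bibitem{DGI}
W. Dwyer; J. P. C. Greenlees; S. Iyengar, \emph{Finiteness in derived categories of local rings}, Comment. Math. Helv. 81 (2006), 383--432.
\bibitem{GO}
O. Gabber; F. Orgogozo, \emph{Sur la $p$-dimension des corps}, Invent. Math. 174 (2008), 47--80; \texttt{arXiv:0706.0671}.
\bibitem{GJT}
M. Gheibi; D. A. Jorgensen; R. Takahashi, \emph{Quasi-projective dimension}, Pacific J. Math. 312 (2021), 113--147; \texttt{arXiv:1912.10421}.
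\bibitem{IT}
S. B. Iyengar; R. Takahashi, \emph{Annihilation of cohomology and strong generation of module categories}, Int. Math. Res. Not. IMRN (2016), no. 2, 499--535; \texttt{arXiv:1404.1476}.
\bibitem{L}
H. Lenzing, \emph{Homological transfer from finitely presented to infinite modules}, Abelian group theory, Lecture Notes in Math. 1006, Springer, Berlin, 1983, 734--761.
\bibitem{M}
Y. Mifune, \emph{On the finiteness of radii of resolving subcategories}, \texttt{arXiv:2308.05296}.
\bibitem{ST}
A. Sadeghi; R. Takahashi, \emph{Resolving subcategories closed under certain operations and a conjecture of Dao and Takahashi}, \texttt{arXiv:1710.10018}.
\bibitem{W}
H.-J. Wang, \emph{On the Fitting ideals in free resolutions}, Michigan Math. J. 41 (1994), 587--608.
\bibitem{X}
\emph{Strong generation of subcategories in module and singularity categories over local rings}, preprint (2026), \texttt{arXiv:2612.27638}.
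\end{thebibliography}
\end{document}
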